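# The strong renewal theorem in all dimensions, and how a random walk reaches a high level

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strong renewal theorem says that the Green function of an asymptotically stable random walk is asymptotic to the potential kernel of the limit process. It can fail, and necessary and sufficient conditions were known only for independent steps in dimension one. We give such conditions in every dimension, allowing different scalings in different coordinates and weakly dependent steps. In particular, we determine exactly which centred finite-variance walks on $\mathbb Z^d$ have Newtonian Green function asymptotics. When the limit density is positive at the origin, we also find the order of the Green function at every point, whether or not the theorem holds. As applications, we characterise mixing for infinite-measure maps with Gibbs–Markov first returns, and we determine exactly when the Foss–Puhalskii limit law for a walk conditioned to reach a high level holds.

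## 1. Introduction

Foss and Puhalskii [FP] describe how a walk with negative drift reaches a high level when its Cramér transform has infinite mean and tail index $\alpha$. They require $\alpha>1/2$ and a smoothness condition on the tail. As they point out, the restriction on $\alpha$ comes from the strong renewal theorem (SRT). The problem of deciding when the SRT holds goes back to Garsia and Lamperti [GL] on the line and to Williamson [W] on $\mathbb Z^d$.

**Best previous results.**

- *Dimension one.* The SRT always holds for $1/2<\alpha<1$ [GL, E, W]. For $\alpha\le1/2$, Doney [D2] gave a pointwise sufficient condition. Caravenna and Doney [CD] found necessary and sufficient conditions for positive steps and for two-sided limits.
- *Higher dimensions.* The SRT holds if $\alpha>d/2$ [W], and more generally if the coordinate indices satisfy $\sum1/\alpha_i<2$ [B]. Otherwise there are sufficient conditions due to Williamson [W], Chi [C] and Berger [B].
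- *Finite variance.* The SRT holds for $d=3$ [Sp] and can fail for $d\ge4$. Sufficient conditions are extra moments (Uchiyama [U]), a tail bound when $d=4$ (Lawler, see [H]), or $P(X=x)=O(|x|^{-d-2})$ (see Hara [H]).
- *Dynamical systems.* Mixing holds for $\alpha>1/2$ (Melbourne and Terhesiu [MT]), and for smaller $\alpha$ under Doney's pointwise condition (Gouëzel [G]).
- *High levels.* Korshunov [Ko] found the probability of reaching a high level for $\alpha>1/2$. Kevei [Ke] obtained such asymptotics under the Caravenna–Doney condition. The conditional limit law is that of [FP].

**What is new.** Theorems 1 and 2 give necessary and sufficient conditions for the SRT in every dimension. To my knowledge, none were known for $d\ge2$, even with finite variance, or for dependent steps. The two-sided estimate in Theorem 2 appears to be new even for $d=1$. Corollaries 3 and 4 and Theorem 5 give exact criteria in the last three settings above.

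There are two limits to the scope. Walks that need centring, such as those with a finite non-zero drift, are not covered by Theorems 1 and 2. If the limit density vanishes at the origin, our exact criterion needs either a one-dimensional renewal structure or a logarithmic rate in the local limit theorem.

**Method.** The reduction to short times and the device of cutting the walk in half are standard; see [CD, C, DN]. Chains of decreasing jumps appear in [CD], and related power-type conditions for stable processes appear in [BS]. Our main step is an absorption argument in the spirit of Khas'minskii's lemma. Removing one long jump bounds the Green function by a regular term plus a small multiple of its own weighted supremum.

## 2. Results

### Setting

Let $X_1,X_2,\dots$ be a stationary sequence in $\mathbb R^d$ with marginal law $F$, and let $S_n=X_1+\dots+X_n$. Fix $\alpha_1,\dots,\alpha_d\in(0,2]$ with
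$$\nu:=\sum_i 1/\alpha_i>1 .$$
Let $a_i$ be an increasing homeomorphism of $[1,\infty)$, regularly varying with index $1/\alpha_i$. For $t\ge1$ put
$$B_t=\operatorname{diag}(a_1(t),\dots,a_d(t)),\qquad V(t)=\det B_t,\qquad w(t)=t/V(t),$$
$$D_t=B_t[-1,1]^d,\qquad \tau(x)=\min\{t\ge1:x\in D_t\}.$$
Thus $\tau(x)$ is the typical time needed to travel as far as $x$. For $t>0$, let $F_t$ be the restriction of $F$ to $\{z:\tau(z)>t\}$.

Fix a half-open cube $Q$ and put
$$p_n(x)=\frac{P(S_n\in x+Q)}{|Q|},\qquad G_T(x)=\sum_{0\le n\le T}p_n(x),\qquad G=G_\infty .$$
On $\mathbb Z^d$ we take $Q=[0,1)^d$, so that $G$ is the usual Green function. We make two assumptions.

**(QI)** There is $\Lambda\ge1$ such that $\Lambda^{-1}P(U)P(W)\le P(U\cap W)\le\Lambda P(U)P(W)$ for all $n$, all $U\in\sigma(X_i:i\le n)$ and all $W\in\sigma(X_i:i>n)$.

**(LLT)** There is a bounded continuous probability density $p$ such that
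$$\varepsilon_n:=\sup_x\big|V(n)p_n(x)-p(B_n^{-1}x)\big|\to0 .$$

For independent steps, (QI) is trivial. Moreover, (LLT) then follows from convergence of $B_n^{-1}S_n$ to a law not carried by a hyperplane. This holds for strongly aperiodic walks on $\mathbb Z^d$ [R, Gr, D1], and for nonlattice walks with $a_1=\dots=a_d$ [St]. Periodicity is removed by replacing $F$ with $(F+\delta_0)/2$, which just doubles $G$.

A sequence $x_j\to\infty$ has *direction* $\theta$ if $B_{\tau(x_j)}^{-1}x_j\to\theta$. The limiting potential kernel is $g=g_0$, where
$$g_\delta(\theta)=\int_\delta^\infty u^{-\nu}\,p\big(u^{-1/\alpha_1}\theta_1,\dots,u^{-1/\alpha_d}\theta_d\big)\,du .$$
The *SRT holds along* such a sequence if
$$G(x_j)/w(\tau(x_j))\to g(\theta)<\infty .$$
We say that *the SRT holds* if it holds along every sequence that has a direction.

A function $\Psi(x,T)\ge0$, nondecreasing in $T$, is *negligible* if
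$$\lim_{\delta\to0}\ \limsup_{x\to\infty}\ \frac{\Psi(x,\delta\tau(x))}{w(\tau(x))}=0 .$$
Negligibility along a sequence is defined in the same way.

### The one-jump criterion

Define
$$I(x,T)=\int_1^T w(t)F(x+D_t)\,dt,\qquad I^*(x,T)=\sup_{1\le t\le T}t\,w(t)F(x+D_t).$$
Roughly, $I$ is a sum over dyadic scales and $I^*$ is its largest term. With $\ell(t)=\log^2(et)$, define also
$$\widehat H_T(y)=\sum_{\tau(y)/\ell(\tau(y))\le n\le T}w(n)\,p(B_n^{-1}y),\qquad \widehat I(x,T)=\int_{x+D_T}\widehat H_T(x-z)\,F(dz).$$

When $d=1$, write $a=a_1$ and $A=a^{-1}$. Call the walk *of renewal type* if $d=1$, $p>0$ on $(0,\infty)$, and $Ee^{-\lambda S_n}\le Ce^{-cn}$ for some $\lambda,c,C>0$. The Caravenna–Doney condition is
$$\lim_{\delta\to0}\limsup_{x\to+\infty}\frac{x}{A(x)}\int_{1\le x-z\le\delta x}\frac{A(x-z)^2}{x-z}\,F(dz)=0. \tag{CD}$$

**Theorem 1.** *Assume (QI) and (LLT).*

*(a) If $I$ is negligible, the SRT holds. If $p(0)>0$, the SRT holds if and only if $I$ is negligible.*

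*(b) If the SRT holds, then $I^*$ is negligible.*

*(c) If $\varepsilon_n=O((\log n)^{-2\nu})$, then, for any $p$, the SRT holds if and only if $\widehat I$ is negligible.*

*(d) For walks of renewal type, the SRT holds if and only if (CD) holds.*

The condition $p(0)>0$ covers Gaussian limits, symmetric limits and strictly stable limits of index greater than one [T]. When all the $a_i$ equal $A^{-1}$, the criterion in (a) reads
$$\lim_{\delta\to0}\limsup_{x\to\infty}\frac{|x|^d}{A(|x|)}\int_1^{\delta|x|}\frac{A(r)^2}{r^{d+1}}\,P(|X_1-x|\le r)\,dr=0 .$$

### The Green function without side conditions

Let $K=\lfloor\nu\rfloor-1$ and
$$J(x,T)=\sum_{k=1}^K\int_1^T\frac{t^k}{V(t)}\,F_t^{*k}(x+D_t)\,dt .$$

**Theorem 2.** *Assume (QI), (LLT) and $p(0)>0$. Then, uniformly in $x\in\mathbb R^d$,*
$$G(x)\asymp w(\tau(x))+J(x,\tau(x)).$$
*The SRT holds along a given sequence with a direction if and only if $J$ is negligible along it. The upper bound and the "if" statement remain true when $p(0)=0$.*

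For $\nu<2$ the sum defining $J$ is empty, which recovers the unconditional cases of the SRT.

In a single direction, terms with $k\ge2$ are needed. Take independent steps along the axes with $P(X_1=\pm ne_i)=cn^{-1-\alpha}$, where $\alpha<2$ and $d>2+3\alpha$. No single step lands near $x=r(e_1+e_2)$, yet $G(x)\ge cr^{-2-2\alpha}\gg r^{\alpha-d}$.

### Applications

**Corollary 3.** *Let $d\ge4$. Let the steps be i.i.d. and centred, with finite covariance matrix $\Sigma$ and support generating $\mathbb Z^d$. Then*
$$G(x)\sim\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det\Sigma}}\,(x\cdot\Sigma^{-1}x)^{1-d/2}$$
*if and only if, with $|\cdot|$ the maximum norm,*
$$\sum_{|y|\le|x|/2}P(X_1=x+y)\,k_x(y)=o(|x|^{2-d}),\qquad k_x(y)=\begin{cases}\log\dfrac{|x|}{1+|y|},&d=4,\\[6pt](1+|y|)^{4-d},&d\ge5.\end{cases}$$

For example, let $d\ge5$ and $b>2$. Mix nearest-neighbour steps with symmetric steps in $\mathbb Z^j\times\{0\}$ whose probabilities have order $|x|^{-j-b}$. The asymptotic formula then holds exactly when $j+b>d-2$.

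In the next two results, $A$ is regularly varying with index $\alpha\in(0,1)$, and $c_\alpha=\sin(\pi\alpha)/\pi$.

**Corollary 4.** *Let $f$ be a conservative map preserving a measure $\mu$, and let $\mu(Y)=1$. Suppose that the first return map to $Y$ is a full-branch Gibbs–Markov map. Suppose that the return time $\varphi$ is constant on partition elements, that the differences of its values generate $\mathbb Z$, and that $\mu(\varphi>x)\sim1/A(x)$. Then*
$$\frac{n}{A(n)}\,\mu(U\cap f^{-n}W)\to c_\alpha\,\mu(U)\mu(W)$$
*for all cylinders $U\subset Y$ and all measurable $W\subset Y$ if and only if the law of $\varphi$ satisfies (CD).*

We now return to the problem of [FP]. Let the steps be real and i.i.d. under $P^\circ$, with $E^\circ e^{\gamma X_1}=1$ for some $\gamma>0$. Under $P$, let them be i.i.d. with law $F(dx)=e^{\gamma x}P^\circ(X_1\in dx)$. Assume only that $F((x,\infty))\sim1/A(x)$. Put
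$$\sigma_r=\min\{n:S_n\ge r\},\qquad Z_r(t)=r^{-1}S_{\lfloor tA(r)\rfloor\wedge\sigma_r},$$
$$q(y)=\mathbf 1_{\{y\ge0\}}\,e^{-\gamma y}P^\circ(y+S_n<0\text{ for all }n\ge1),\qquad C_0=c_\alpha\int q(y)\,dy .$$
If $F$ is arithmetic with span $h$, we take $r\in h\mathbb N$, and $dy$ means $h$ times counting measure on $h\mathbb Z$.

Let $Z$ be the stable subordinator with Lévy measure $\alpha x^{-\alpha-1}dx$. Let $\widetilde Z$ be the limit process of [FP]. It is the Doob transform of $Z$ by $(1-x)^{\alpha-1}$, and it increases to $1$ and then stays there. Write $z^b$ for a path $z$ stopped at its first passage time $t_b$ to $[b,\infty)$. Then, for $0<b<1$,
$$E\Phi(\widetilde Z^b)=E\big[\Phi(Z^b)(1-Z(t_b))^{\alpha-1};\,Z(t_b)<1\big].\tag{2.1}$$
Give path space one of the usual $J_1$ metrics that is bounded by the uniform distance.

**Theorem 5.** *Let*
$$\chi(r)=\frac{C_0\,e^{-\gamma r}A(r)/r}{P^\circ(\sigma_r<\infty)} .$$
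*Then $\limsup_{r\to\infty}\chi(r)\le1$, and for every bounded Lipschitz functional $\Phi$,*
$$\lim_{\delta\to0}\limsup_{r\to\infty}\Big|E^\circ\big[\Phi(Z_r)\mathbf 1_{\{\sigma_r>\delta A(r)\}}\,\big|\,\sigma_r<\infty\big]-\chi(r)\,E\Phi(\widetilde Z)\Big|=0.\tag{2.2}$$
*Moreover, the following are equivalent:*

1. *the law of $Z_r$ under $P^\circ(\,\cdot\mid\sigma_r<\infty)$ converges weakly to that of $\widetilde Z$;*
2. *$\chi(r)\to1$;*
3. *$F$ satisfies (CD).*

So the conditioned walk follows $\widetilde Z$ with probability about $\chi(r)$. Otherwise it reaches the level in $o(A(r))$ steps.

If $\alpha>1/2$, the upper limit in (CD) is $O(\delta^{2\alpha-1})$, so (CD) is automatic. The smoothness condition of [FP] is therefore unnecessary.

## 3. Basic estimates

Write $\bar n=\max(n,1)$ and $\|y\|_t=|B_t^{-1}y|_\infty$. We use Potter's bounds and Karamata's theorem [BGT] freely. In particular, for $1\le s\le t$,
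$$\|y\|_t\le C(s/t)^{1/3}\|y\|_s,\qquad c\,w(t)\le w(s)\le C(t/s)^\nu w(t),\qquad \sum_{n\ge t}\frac1{V(n)}\asymp w(t).\tag{3.1}$$
The first bound gives a constant $\kappa>1$ such that
$$\tau(y\pm z)\le\kappa\max(\tau(y),\tau(z)).\tag{3.2}$$
By (LLT), $p_n\le C/V(\bar n)$, so $G$ is bounded. If $p(0)>0$, there is also a constant $L_0\ge1$ such that
$$p_n(y)\ge c/V(n)\quad\text{whenever } n\ge L_0\tau(y).\tag{3.3}$$

**Lemma 6.** *The SRT holds along a sequence with a direction if and only if $G_T(x)$ is negligible along it. Hence the SRT holds if and only if $G_T(x)$ is negligible.*

*Proof.* Let $x_j$ have direction $\theta$, and write $\tau=\tau(x_j)$. By (LLT) and regular variation, $V(\tau)p_{\lceil u\tau\rceil}(x_j)$ converges to the integrand defining $g(\theta)$, locally uniformly in $u>0$. The terms with $n>R\tau$ sum to at most $Cw(R\tau)\sim CR^{1-\nu}w(\tau)$. Therefore
$$\frac{G(x_j)-G_{\delta\tau}(x_j)}{w(\tau)}\to g_\delta(\theta)<\infty .\tag{3.4}$$
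Since $g_\delta\uparrow g$, the first assertion follows. Note that negligibility makes $G(x_j)/w(\tau)$ bounded, and so forces $g(\theta)<\infty$. The second assertion holds because every sequence tending to infinity has a subsequence with a direction. ∎

**Lemma 7 (deletion).** *Choose $k$ of the indices $1,\dots,n$. The joint law of the chosen steps and the remaining steps is within a factor $\Lambda^{3k}$, in both directions, of $F^{\otimes k}\otimes\mathrm{Law}(X_1,\dots,X_{n-k})$.*

*Proof.* The inequalities in (QI) extend from rectangles to the product $\sigma$-field. For $k=1$, use them twice to cut on both sides of the chosen step. Use them once more, with stationarity, to join the remaining pieces. Then iterate. ∎

**Lemma 8.**

*(i) $F_t(\mathbb R^d)\le C/t$ for all $t>0$.*

*(ii) $p_n(y)\le CV(\bar n)^{-1}\min(1,\bar n/\tau(y))$.*

*(iii) For every integer $N\ge1$ there are $\rho\in(0,1/\kappa)$ and $C$ such that*
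$$P\big(S_n\in y+Q,\ \tau(X_i)\le\rho\tau(y)\text{ for all }i\le n\big)\le\frac{C}{V(\bar n)}\Big(\frac{\bar n}{\tau(y)}\Big)^N .$$

*Proof.* We adapt the arguments of Ottaviani and Hoffmann-Jørgensen. We first show that, for $\epsilon>0$ and $n,t\ge1$,
$$u:=P\big(\max_{j\le n}\|S_j\|_t>\epsilon\big)\le C_\epsilon\, n/t.\tag{3.5}$$

The function $p_j$ is the density of $S_j$ minus an independent uniform point of $Q$. By (LLT) and Scheffé's lemma, the variables $B_j^{-1}S_j$ are therefore tight. By (3.1), there is $\delta\in(0,1)$ such that
$$P(\|S_j\|_t>\epsilon/4)\le1/(4\Lambda)\quad\text{for all } j\le m:=\lfloor\delta t\rfloor .$$
We may assume $n\le m$, since otherwise (3.5) is trivial. Splitting at the first $j$ with $\|S_j\|_t>\epsilon/2$ gives
$$P\big(\max_{j\le m}\|S_j\|_t>\epsilon/2\big)\le(1+\Lambda)\max_{j\le m}P(\|S_j\|_t>\epsilon/4)\le\tfrac12 .$$
Off this event, none of the first $\lfloor m/n\rfloor$ blocks of $n$ steps has a partial sum of norm greater than $\epsilon$. The lower bound in (QI) gives $\frac12\le(1-u/\Lambda)^{\lfloor m/n\rfloor}$, and (3.5) follows. Taking $n=\epsilon=1$ gives (i), which is trivial for $t<1$.

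Let $s=\tau(y)$. For bounded $s$, both (ii) and (iii) follow from $p_n\le C/V(\bar n)$. For large $s$, the event $S_n\in y+Q$ implies $\|S_n\|_s>2/3$. Cut the steps into blocks of lengths $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. One block has a sum of norm greater than $1/3$. Given that block, the sum of the other lies in the required translate of $Q$ with probability at most $C/V(\bar n)$, by (QI). Together with (3.5), this proves (ii).

For (iii), let $\epsilon=1/(6N)$. By (3.1), we can choose $\rho$ so that $\tau(z)\le\rho s$ implies $\|z\|_s\le\epsilon$. In the block with the large sum, stop whenever the displacement since the previous stop exceeds $\epsilon$ in norm. Each such displacement has norm at most $2\epsilon$, so there are at least $N$ stops. By (QI) at these stopping times and (3.5), this has probability at most $(\Lambda C_\epsilon n/s)^N$. ∎

## 4. Proof of Theorem 1

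Put
$$H_T(y)=\sum_{0\le n\le T}(n+1)p_n(y),\qquad \mathcal H(x,T)=\int_{x+D_T}H_T(x-z)\,F(dz).$$

**Lemma 9 (one jump).** *There is $\rho\in(0,1/\kappa)$ such that, for $\tau=\tau(x)$ and $0\le T\le\tau$,*
$$G_{T+1}(x)+\frac{T+1}{V(\tau)}\asymp\int H_T(x-z)\,F_{\rho\tau}(dz)+\frac{T+1}{V(\tau)} .$$
*In particular, the SRT implies that $\mathcal H$ is negligible.*

*Proof.* Fix an integer $N>\nu$ and take $\rho$ from Lemma 8(iii). Let $M_n$ be the number of $i\le n$ with $\tau(X_i)>\rho\tau$. By Lemma 7, the integral is comparable to $\sum_{n\le T+1}E[M_n;S_n\in x+Q]$. Now use
$$1\le M_n+\mathbf 1_{\{M_n=0\}},\qquad M_n\le N+\binom{M_n}{N}.$$
By Lemmas 7 and 8, for $n\le2\tau$,
$$E\Big[\mathbf 1_{\{M_n=0\}}+\binom{M_n}{N};\,S_n\in x+Q\Big]\le\frac C{V(\bar n)}\Big(\frac{\bar n}\tau\Big)^N\le\frac C{V(\tau)} .$$
Summing over $n$ proves the comparison.

If $T<\tau/\kappa$ and $z\in x+D_T$, then (3.2) gives $\tau(z)\ge\tau/\kappa>\rho\tau$. The last assertion therefore follows from Lemma 6. ∎

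For integers $m\ge0$, let
$$\Theta_m=\sup_y\,G_m(y)/w(\tau(y)).$$
Since $p_0$ is bounded and has bounded support, $\Theta_0<\infty$.

**Lemma 10 (absorption).** *Suppose that there is a negligible $\Psi$ such that, for all $x$, $m\ge0$ and $U\ge1$,*
$$\int_{x+D_U}H_{U\wedge m}(x-z)\,F(dz)\le(1+\Theta_m)\,\Psi(x,U).\tag{4.1}$$
*Then the SRT holds.*

*Proof.* Let $\tau=\tau(x)$ and $0<\delta\le\eta\le1$. Put $T=\delta\tau$ and $U=\eta\tau$, and assume $T\ge1$. If $\tau(y)>U$, then
$$H_{T\wedge m}(y)\le(T+1)G_m(y)\le CT\,\Theta_m\,w(U)\le CT\,\Theta_m\,\eta^{-\nu}w(\tau).$$
Apply Lemma 9 with $T\wedge m$ in place of $T$. On $x+D_U$, use (4.1). Off this set, use the last display and $F_{\rho\tau}(\mathbb R^d)\le C/\tau$. This gives
$$\frac{G_{T\wedge(m+1)}(x)}{w(\tau)}\le C_1(1+\Theta_m)\Big[\delta\eta^{-\nu}+\frac{\Psi(x,\eta\tau)}{w(\tau)}\Big],\tag{4.2}$$
where $C_1$ is independent of $x,m,\delta,\eta$.

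Choose $\eta$, then $\delta$, then $\tau_0\ge1/\delta$, so that the bracket is at most $1/(2C_1)$ whenever $\tau\ge\tau_0$. The terms of $G(x)$ with $n>\delta\tau$ sum to at most $C_\delta w(\tau)$. For $\tau<\tau_0$, the ratio $G(x)/w(\tau)$ is bounded. Hence
$$\Theta_{m+1}\le C_2+\Theta_m/2,$$
and so $\sup_m\Theta_m<\infty$.

Return to (4.2) with arbitrary $\delta\le\eta$. Let $m\to\infty$, $x\to\infty$, $\delta\to0$ and $\eta\to0$, in this order. This shows that $G_T(x)$ is negligible, and Lemma 6 applies. ∎

**Proof of (a).** By Fubini's theorem,
$$I(x,T)=\int_{x+D_T}F(dz)\int_{\tau(x-z)}^Tw(t)\,dt.\tag{4.3}$$
Let $s=\tau(y)\le U$. Splitting the sum at $n=s$ gives
$$H_{U\wedge m}(y)\le2s\,\Theta_m w(s)+C\sum_{s<n\le U}w(n)\le C(1+\Theta_m)\int_s^{2U}w(t)\,dt .$$
Thus (4.1) holds with $\Psi(x,U)=CI(x,2U)$. This proves sufficiency.

If $p(0)>0$, use (3.3) with $n=\lceil L_0t\rceil$. It gives $\int_s^Tw(t)\,dt\le CH_{2L_0T}(y)$ for $s=\tau(y)\le T$. Hence $I(x,T)\le C\mathcal H(x,2L_0T)$, and Lemma 9 proves necessity.

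**Proof of (b).** We show that $I^*$ is negligible if either $\mathcal H$ or $\widehat I$ is negligible. By Lemma 9, this includes (b).

Choose $v$ with $p(v)>0$. Take $\epsilon\in(0,1)$ small and then $L_1\ge2/\epsilon$ large. For $t\ge1$ put $m=L_1t$. Regular variation, (3.1) and (LLT) give
$$p(B_n^{-1}y)\ge p(v)/2,\qquad V(n)p_n(y)\ge p(v)/4$$
for all $y\in B_mv+D_t$ and $m\le n\le(1+\epsilon)m$.

These $y$ satisfy $\tau(y)\le C_vm$, where $C_v\ge2$ does not depend on $L_1$. After enlarging $L_1$, they also satisfy $\tau(y)/\ell(\tau(y))\le m$. Put $L=C_vL_1$. For $T\ge t$, both $H_{LT}(y)$ and $\widehat H_{LT}(y)$ are then at least $c\,t\,w(t)$. With $x'=x+B_mv$, we obtain
$$t\,w(t)F(x+D_t)\le C\min\big(\mathcal H(x',LT),\,\widehat I(x',LT)\big).$$
If $LT<\tau(x)/\kappa$, then $\tau(x)/\kappa\le\tau(x')\le\kappa\tau(x)$. Taking the supremum over $t\le T$ proves the claim.

**Proof of (c).** The hypothesis says that $\varepsilon_n\le C\ell(n)^{-\nu}$. Let $s=\tau(y)\le U$. For $n\ge s/\ell(s)$ we have $\ell(n)\ge c\,\ell(s)$. By (3.1),
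$$\sum_{s/\ell(s)\le n\le s}w(n)\le Cs\,w(s)\,\ell(s)^{\nu-1}.$$
Consequently,
$$\Big|\widehat H_U(y)-\sum_{s/\ell(s)\le n\le U}n\,p_n(y)\Big|\le\sum_{s/\ell(s)\le n\le U}w(n)\varepsilon_n\le Ce_U(y),\qquad e_U(y):=\int_s^{2U}\frac{w(t)}{\ell(t)}\,dt .$$
The terms of $H_{U\wedge m}(y)$ with $n<s/\ell(s)$ contribute at most
$$(1+s/\ell(s))\,\Theta_mw(s)\le C\Theta_me_U(y).$$
Thus, on $D_U$,
$$H_{U\wedge m}\le2\widehat H_U+C(1+\Theta_m)e_U,\qquad \widehat H_U\le H_U+Ce_U.\tag{4.4}$$
Fubini's theorem also gives
$$\int_{x+D_U}e_U(x-z)\,F(dz)\le I^*(x,2U)\int_1^\infty\frac{dt}{t\,\ell(t)}=I^*(x,2U).$$

If $\widehat I$ is negligible, so is $I^*$, by the proof of (b). The first inequality in (4.4) then verifies the hypothesis of Lemma 10. Conversely, the SRT makes $\mathcal H$ and $I^*$ negligible. The second inequality in (4.4) then shows that $\widehat I$ is negligible.

**Proof of (d).** Put $k(y)=A(y)^2/y$ for $y\ge1$, and $k(y)=e^{\lambda y}$ for $y<1$. We claim that
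$$H_m(y)\le C(1+\Theta_m)\,k(y).\tag{4.5}$$
For $y<1$, this follows from Markov's inequality, which gives $p_n(y)\le Ce^{\lambda y-cn}$.

Let $y\ge1$ and $s=A(y)$. The terms with $n\le s$ contribute at most $2\Theta_mk(y)$. To bound the others, separate the cases $S_j<0$ and $S_j\ge0$, and use $p_j\le C/a(j)$. This gives
$$Ee^{-\lambda S_j/y}\le Ee^{-\lambda S_j}+\min\big(1,Cy/a(j)\big).$$
The right side is bounded uniformly in $j$ and $y$. It is at most $1/(e\Lambda)$ for $j=\lceil Ls\rceil$, if $L$ is a large constant. Applying (QI) to blocks of this length gives $Ee^{-\lambda S_j/y}\le Ce^{-cj/s}$ for all $j$.

If $S_n\in y+Q$, one half of the steps has sum at most $Cy$. Conditioning on that half, as in Lemma 8, gives $p_n(y)\le Ce^{-cn/s}/y$ for $n>s$. These terms contribute at most $Cs^2/y$ to $H_m(y)$, which proves (4.5).

Thus (4.1) holds with
$$\Psi(x,U)=C\int_{x+D_U}k(x-z)\,F(dz).$$
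Assume (CD). Then $F([x,x+1])=o(A(x)/x)$ as $x\to+\infty$, so the part of $\Psi$ with $x-z<1$ is $o(A(x)/x)$. The other part is negligible by (CD), because $a(\delta A(x))\sim\delta^{1/\alpha}x$. As $x\to-\infty$, negligibility follows from the exponential decay of the left tail of $F$. Lemma 10 gives the SRT.

For the converse, recall that $p>0$ on $(0,\infty)$. So there is $y_0\ge1$ such that $p_n(y)\ge c/y$ for $y\ge y_0$ and $A(y)\le n\le2A(y)$. Hence $H_{2T}(y)\ge c\,k(y)$ for $y_0\le y\le a(T)$. By Lemma 9, the SRT implies (CD) with the integral restricted to $x-z\ge y_0$. In particular $F([x,x+1])=o(A(x)/x)$, which handles the remaining range $1\le x-z<y_0$. ∎

## 5. Proof of Theorem 2

Write $R_k(x,t)=t^kF_t^{*k}(x+D_t)$. Then $R_0(x,t)=\mathbf 1_{\{t\ge\tau(x)\}}$. By Lemma 8(i), $R_k\le C$ for $k\le K$.

### Upper bound

Fix $0<\beta<K+2-\nu$ and $T\in[1,\infty]$, and put $\omega(t)=\min(1,T/t)^\beta$. We shall prove that
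$$G_T(x)\le C\sum_{k=0}^K\int_1^\infty\omega(t)R_k(x,t)\,\frac{dt}{V(t)}.\tag{5.1}$$

*Step 1: remove at most $K$ jumps.* Take $\rho$ from Lemma 8(iii) with $N=K+1$, and put $L=\kappa/\rho$. Consider a path with $S_n\in x+Q$. List its steps as $z_1,z_2,\dots$ in decreasing order of $\tau$, and put $y_k=x-z_1-\dots-z_k$. Let $k\ge0$ be the least index for which
$$k=\min(K,n)\qquad\text{or}\qquad\tau(z_{k+1})\le\rho\max(\tau(y_k),n-k).$$
Write $m=n-k$, $s=\tau(y_k)$ and $\zeta=\min_{i\le k}\tau(z_i)$, with $\zeta=\infty$ if $k=0$.

If $k\ge1$, minimality gives $\zeta>\rho\max(\tau(y_{k-1}),m+1)$. By (3.2), in all cases $s\le L\zeta$ and $m\le L\zeta$.

The remaining $m$ steps have their sum in $y_k+Q$. If $k<K$ and $m\le s$, each of them has $\tau\le\rho s$. Use Lemma 8(iii) in that case, and Lemma 8(ii) otherwise. There are at most $C\bar m^k$ choices of positions for the removed steps. Lemma 7 therefore gives
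$$G_T(x)\le C\sum_{k=0}^K\int_{\{s\le L\zeta\}}F^{\otimes k}(dz)\sum_{m\le T\wedge L\zeta}\frac{\bar m^k}{V(\bar m)}\min\Big(1,\frac{\bar m}s\Big)^{K+1-k}.$$

*Step 2: sum over time.* Since $K+2-\nu>\beta$, the terms of the inner sum with $m\le s$ contribute at most
$$Cs^{k-K-1}\frac{(s\wedge T)^{K+2}}{V(s\wedge T)}\le C\omega(s)\frac{s^{k+1}}{V(s)}\le C\int_s^{2s}\frac{\omega(t)t^k}{V(t)}\,dt .$$
Each term with $m>s$ is at most $C\int_m^{m+1}\omega(t)t^kV(t)^{-1}dt$. So the inner sum is at most $C\int_s^{2L\zeta}\omega(t)t^kV(t)^{-1}dt$. By Fubini's theorem,
$$G_T(x)\le C\sum_{k=0}^K\int_1^\infty\omega(t)\,t^kF_{t/(2L)}^{*k}(x+D_t)\,\frac{dt}{V(t)}.\tag{5.2}$$

*Step 3: remove the constant $2L$.* Suppose that $k$ vectors have their sum in $x+D_t$. List them as $z_{(1)},\dots,z_{(k)}$ in increasing order of $\tau$. Let $j\in\{0,\dots,k\}$ be maximal such that $\tau(z_{(i)})\le\kappa^{i-1}t$ for all $i\le j$.

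The other $k-j$ vectors have $\tau>\kappa^jt$, and by (3.2) their sum lies in $x+D_{\kappa^jt}$. Integrating out the first $j$ vectors against $F_{t/(2L)}$ gives a factor at most $(C/t)^j$. Hence
$$t^kF_{t/(2L)}^{*k}(x+D_t)\le C\sum_{j=0}^kR_{k-j}(x,\kappa^jt).$$
Insert this into (5.2) and change variables to obtain (5.1).

Now split the integrals in (5.1) at any $U\in[1,\tau(x)]$. This gives
$$G_T(x)\le CJ(x,U)+C\min(1,T/U)^\beta\, w(U).\tag{5.3}$$
Taking $T=\infty$ and $U=\tau(x)$ proves the upper bound of the theorem.

Suppose that $J$ is negligible along a sequence. In (5.3), take $T=\delta\tau(x)$ and $U=\eta\tau(x)$. Let $x\to\infty$ along the sequence, then $\delta\to0$, then $\eta\to0$. By Lemma 6, the SRT holds along the sequence.

### Lower bound

Assume $p(0)>0$. Summing (3.3) over $n$ gives $G(x)\ge c\,w(\tau(x))$.

Let $t\ge1$ and $n=\lceil L_0t\rceil$. Let $M$ be the number of $i\le n$ with $\tau(X_i)>t$. Lemmas 7 and 8 give
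$$E[M;S_n\in y+Q]\le C/V(n).$$
By (3.3) and Markov's inequality, there is a constant $N_0\in\mathbb N$ such that
$$P(S_n\in y+Q,\ M\le N_0)\ge c/V(n)\qquad\text{for all } y\in D_t .$$

Let $1\le k\le K$. For each $k$-element subset of $\{1,\dots,n+k\}$, consider the event that

- $S_{n+k}\in x+Q$;
- the $k$ chosen steps have $\tau>t$;
- at most $N_0$ other steps have $\tau>t$.

By Lemma 7, each of these events has probability at least $cF_t^{*k}(x+D_t)/V(n)$. A path belongs to at most $\binom{N_0+k}k$ of them. Therefore
$$p_{\lceil L_0t\rceil+k}(x)\ge c\,R_k(x,t)/V(t).$$
Integrating over $t\in[1,T]$ and summing over $k$ gives $J(x,T)\le CG_{CT}(x)$. This proves the lower bound. With Lemma 6, it also proves necessity. ∎

## 6. Proofs of the corollaries

**Corollary 3.** Replacing $F$ by $(F+\delta_0)/2$ doubles both sides of the asymptotic formula and does not affect the criterion. So we may assume (LLT), with $a_i(t)=\sqrt t$ and Gaussian $p$. Integrating the Gaussian density over time shows that the stated formula is the SRT.

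By (3.2), it is enough to test negligibility of $I$ at lattice points. For $\delta\le1/2$ and large $|x|$, formula (4.3) gives
$$I(x,\delta^2|x|^2)=\sum_{|y|\le\delta|x|}P(X_1=x+y)\int_{(|y|\vee1)^2}^{\delta^2|x|^2}t^{1-d/2}\,dt .$$
The inner integral is at most $Ck_x(y)$. It is at least $ck_x(y)$ when $|y|\vee1\le\delta^2|x|$. Both constants are independent of $\delta$.

By finite variance, the range $\delta^2|x|<|y|\le|x|/2$ contributes at most
$$C_\delta|x|^{4-d}P(|X_1|\ge|x|/2)=o(|x|^{2-d})$$
to the sum in the corollary. The criterion is therefore equivalent to negligibility of $I$, and Theorem 1(a) applies. ∎

**Corollary 4.** Let $f_Y$ be the first return map, and put $X_i=\varphi\circ f_Y^{\,i-1}$ on $(Y,\mu)$. Full branches and bounded distortion give (QI). The local limit theorem of Aaronson and Denker [AD], in its uniform operator form (see [G]), gives
$$\sup_n\Big|a(k)\,\mu\big(U\cap\{S_k=n\}\cap f_Y^{-k}W\big)-p\big(n/a(k)\big)\mu(U)\mu(W)\Big|\to0 .$$
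Here $p$ is the density of $Z(1)$, so $g(1)=c_\alpha$. In particular (LLT) holds. The walk is of renewal type because $X_i\ge1$.

We have
$$\mu(U\cap f^{-n}W)=\sum_k\mu\big(U\cap\{S_k=n\}\cap f_Y^{-k}W\big).$$
As in (3.4), the terms with $k>\delta A(n)$ contribute $\big(g_\delta(1)\mu(U)\mu(W)+o(1)\big)A(n)/n$. The other terms contribute at most $G_{\delta A(n)}(n)$, with equality when $U=W=Y$. Lemma 6 and Theorem 1(d) finish the proof. ∎

## 7. Proof of Theorem 5

Put $\psi(r)=e^{\gamma r}P^\circ(\sigma_r<\infty)$ and $\psi_0(r)=C_0A(r)/r$, so that $\chi=\psi_0/\psi$. Define the finite measure
$$\mathsf M_r=\frac{e^{\gamma r}}{\psi_0(r)}\,P^\circ\big(\,\cdot\cap\{\sigma_r<\infty\}\big).$$
The conditional law in the theorem is $\chi(r)\mathsf M_r$.

### Step 1: the probability of reaching the level

We prove three facts:
$$\liminf_{r\to\infty}\frac{\psi(r)}{\psi_0(r)}\ge1,\qquad \limsup_{r\to\infty}\mathsf M_r(\sigma_r>\delta A(r))\le1\ \text{ for every }\delta>0,\qquad \psi\sim\psi_0\iff\text{(CD)}.\tag{7.1}$$

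Make the walk lazy by inserting zero steps with probability $1/2$. This doubles $A$ asymptotically and halves $q$. It leaves $\psi$ and (CD) unchanged, and it can only increase $\sigma_r$. So it is enough to prove (7.1) for the lazy walk.

For that walk, (LLT) holds with $Q=[0,h)$. Here $h$ is the span in the arithmetic case and is any positive number otherwise. Strict convexity gives
$$Ee^{-\gamma X_1/2}=E^\circ e^{\gamma X_1/2}<1 .$$
Thus the walk is of renewal type under $P$, and it tends to $-\infty$ under $P^\circ$.

By the change of measure, the $P^\circ$-probability that the last visit to $[r,\infty)$ occurs at time $n$ is $e^{-\gamma r}Eq(S_n-r)$. Hence
$$\psi(r)=\sum_nEq(S_n-r).$$
On $[0,\infty)$, the function $q$ is nonincreasing, bounded by $e^{-\gamma y}$, and positive near $0$. Approximating it by step functions and arguing as in (3.4), we get
$$\frac1{\psi_0(r)}\sum_{n>\delta A(r)}Eq(S_n-r)\to\frac{g_\delta(1)}{c_\alpha}.$$
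This limit increases to $1$ as $\delta\to0$, which gives the first fact in (7.1). The second follows because the last visit is no earlier than $\sigma_r$.

For the third, take $h$ small in the nonarithmetic case. Then
$$c\,G_T(r)\le\sum_{n\le T}Eq(S_n-r)\le C\sum_{j\ge0}e^{-\gamma jh}G_T(r+jh).$$
Also $G(x)\le Ce^{\gamma x/2}$ for $x<0$. So $\psi\sim\psi_0$ exactly when $G_T(x)$ is negligible. By Lemma 6 and Theorem 1(d), this is equivalent to (CD).

### Step 2: the path

We return to the original walk. It is enough to treat Lipschitz $\Phi$ with $0\le\Phi\le1$. Let $0<b<b'<1$ and $\sigma=\sigma_{br}$. The strong Markov property and the change of measure give
$$\mathsf M_r\big[\Phi(Z_r^b);\,\sigma_r>\delta A(r)\big]\ge E\Big[\Phi(Z_r^b)\,\frac{\psi(r-S_\sigma)}{\psi_0(r)};\ \sigma>\delta A(r),\ S_\sigma<b'r\Big].$$

Under $P$, the unstopped rescaled walk converges to $Z$ [FP, §A.3]. Almost surely $Z$ jumps strictly across $b$. So the stopped path, the passage time and the passage position converge jointly. By the first fact in (7.1) and regular variation, the lower limit of the right side is at least
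$$E\big[\Phi(Z^b)(1-Z(t_b))^{\alpha-1};\ t_b>\delta,\ Z(t_b)<b'\big].$$
By (2.1), this tends to $E\Phi(\widetilde Z^b)$ as $b'\to1$ and $\delta\to0$.

Next we use Lundberg's inequality $P^\circ(\sigma_u<\infty)\le e^{-\gamma u}$. Put $\epsilon=1-b$. Each of the following events has $P^\circ$-probability at most $e^{-\gamma(1+\epsilon)r}$:

- the walk reaches $(1+\epsilon)r$;
- the walk reaches $br$, then falls below $(b-\epsilon)r$, and then reaches $r$.

Both events therefore have $\mathsf M_r$-measure $o(1)$. Off them, the uniform distance between $Z_r$ and $Z_r^b$ is at most $3\epsilon$. The uniform distance between $\widetilde Z$ and $\widetilde Z^b$ is at most $\epsilon$. Using the second fact in (7.1) and letting $b\to1$, we obtain
$$\liminf_{\delta\to0}\ \liminf_{r\to\infty}\ \mathsf M_r\big[\Phi(Z_r);\,\sigma_r>\delta A(r)\big]\ge E\Phi(\widetilde Z).$$
Apply this to $1-\Phi$ and use the second fact in (7.1) again. This gives the matching upper bound. Multiplying by $\chi(r)$, which is bounded for large $r$, proves (2.2).

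### Step 3: the equivalence

Statements 2 and 3 are equivalent by (7.1).

Suppose that $\chi(r)\to1$. Then (2.2) with $\Phi=1$ gives
$$\lim_{\delta\to0}\limsup_{r\to\infty}P^\circ\big(\sigma_r\le\delta A(r)\,\big|\,\sigma_r<\infty\big)=0.\tag{7.2}$$
Together, (2.2) and (7.2) give weak convergence.

Conversely, suppose that weak convergence holds. The set of paths that are at least $1$ at all times $t\ge\delta$ is closed. So the upper limit in (7.2) is at most $P(\widetilde Z(\delta)\ge1)$, which tends to $0$ by right continuity. Thus (7.2) holds, and (2.2) with $\Phi=1$ forces $\chi(r)\to1$. ∎
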